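# False Discovery Rate Control in Nonparametric Hidden Markov Models: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abraham, Castillo and Gassiat proved that, in a two-state nonparametric hidden Markov model (HMM), thresholding estimated posterior probabilities asymptotically attains a prescribed False Discovery Rate (FDR). We give a short, self-contained proof. It rests on one deterministic inequality, obtained by summing a scalar contraction along the forward–backward recursions, and it needs neither a moment condition nor a rate of convergence for the estimators. We also shorten the proof that the procedure has optimal power, and remove the continuity condition that excluded discrete data. A separate section gives a brief construction of supremum-norm estimators of the emission densities.

**Keywords:** multiple testing, hidden Markov models, false discovery rate, true discovery rate, empirical Bayes

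## 1. Introduction

### 1.1 Aim of the Paper

We study simultaneous tests of the hypotheses $\theta_i=0$, $i\le N$, where $\theta$ is an unobserved two-state Markov chain and each observation $X_i$ is drawn from an unknown density attached to the state $\theta_i$. The procedure of Sun and Cai (2009) ranks the hypotheses by their posterior probabilities, or $\ell$-values. It rejects as many as it can while keeping the average rejected $\ell$-value at most a level $t$. In practice the $\ell$-values are computed from estimated parameters.

The main theorem of Abraham, Castillo and Gassiat (2022), henceforth ACG, says that the FDR of this empirical Bayes procedure tends to $\min(t,\pi_0)$, where $\pi_0$ is the probability of the null state. Our aim is a simpler proof.

- Theorem 2 is the main theorem of ACG, under weaker hypotheses. The original proof uses seven lemmas and two imported results on the stability of HMM smoothing. Ours uses one lemma, proved by the mean value theorem, and a variance bound for a two-state chain.
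- Theorem 3 is their optimality theorem for the True Discovery Rate (TDR). Our proof does not show that the threshold converges and needs no regularity of the law of the $\ell$-values. It therefore covers the discrete case, which ACG left open.
- Theorems 2 and 3, like their originals, take consistent estimators as given. For completeness, Theorem 4 recovers the estimators' rates in ACG by a shorter route. It plays no part in the other two proofs.

### 1.2 Context

*Multiple testing.* We keep the outline of ACG's FDR argument: estimated and true $\ell$-values are close, a positive fraction of hypotheses is rejected, and so the estimated and true posterior FDRs are close. The pointwise bound (3) below is also theirs.

The savings come from how these steps are carried out. ACG bound each $\ell$-value error separately, using Proposition 2.2 of De Castro, Gassiat and Le Corff (2017). That bound has unbounded weights, and controlling their maxima requires a moment condition, logarithmic windows and a rate. We bound only the sum of the errors, in terms of the bounded quantity $f_1/(f_0+f_1)$, after which dominated convergence suffices. ACG also approximate $\ell$-values by local functions of the data, through a forgetting theorem of Cappé, Moulines and Rydén (2005). Our FDR proof needs no such approximation.

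For power we use the Neyman–Pearson comparison, as Sun and Cai and ACG do, together with the two-sided $\ell$-values that they consider. The change is to make the comparison directly at the random threshold.

*Hidden Markov models.* The forward–backward recursions go back to Baum et al. (1970). Their contraction in log-odds is the two-state case of the theorem of Birkhoff (1957), and is a standard tool in filtering (Atar and Zeitouni, 1997; Le Gland and Mevel, 2000; Le Gland and Oudjane, 2004). Chi (2011) used such contraction to study the likelihood ratios in the present testing problem. We prove the little that we need of it.

Our estimator combines two known ideas. One is identification from three consecutive observations (Allman, Matias and Rhodes, 2009; Gassiat, Cleynen and Robin, 2016). The other is to follow a finite-dimensional estimation step with linear density estimation (Bonhomme, Jochmans and Robin, 2016; Abraham, Gassiat and Naulet, 2023).

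### 1.3 Setting

Let $\theta=(\theta_n)_{n\le N}$ be a Markov chain on $\{0,1\}$ with initial law $\pi$ and transition matrix $Q$. Given $\theta$, the observations $X=(X_n)_{n\le N}$ are independent, and $X_n$ has density $f_{\theta_n}$ with respect to a $\sigma$-finite measure $\mu$ on an arbitrary measurable space. Put $H=(Q,\pi,f_0,f_1)$ and $f_\pi=\pi_0f_0+\pi_1f_1$. We write $\Pi_H$ and $E_H$ for probability and expectation. The $\ell$-values are $\ell_i=\Pi_H(\theta_i=0\mid X)$.

A procedure is a vector $\psi=\psi(X)\in\{0,1\}^N$, with $\psi_i=1$ meaning rejection. With $0/0=0$, its FDR, marginal FDR and marginal TDR are

$$
\mathrm{FDR}_H(\psi)=E_H\frac{\sum_i(1-\theta_i)\psi_i}{\sum_i\psi_i},\qquad
\mathrm{mFDR}_H(\psi)=\frac{E_H\sum_i(1-\theta_i)\psi_i}{E_H\sum_i\psi_i},\qquad
\mathrm{mTDR}_H(\psi)=\frac{E_H\sum_i\theta_i\psi_i}{E_H\sum_i\theta_i}.
$$

Set $R(\psi)=N^{-1}\sum_i\psi_i$ and $V(\psi)=N^{-1}\sum_i\ell_i\psi_i$. For a stationary chain, conditioning on $X$ gives

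$$
\mathrm{FDR}_H=E_H\frac VR,\qquad \mathrm{mFDR}_H=\frac{E_HV}{E_HR},\qquad \mathrm{mTDR}_H=\frac{E_H[R-V]}{\pi_1}. \tag{1}
$$

Limits are taken as $N\to\infty$, and $Y\le o_p(1)$ means that the positive part $Y_+$ tends to $0$ in probability.

### 1.4 Outline of the Paper

Section 2 states the testing theorems and Section 3 the estimation theorem. Section 4 compares our hypotheses with those of ACG. The proofs are in Section 5, and Section 5.1 alone proves the main theorem.

## 2. The Empirical Bayesian Procedure

### 2.1 Definition

Put $w_n=f_1(X_n)/(f_0+f_1)(X_n)\in[0,1]$, which is almost surely well defined. By Bayes' formula, the posterior law of $\theta$ is proportional to

$$
\pi_{\theta_1}\prod_{n<N}Q_{\theta_n\theta_{n+1}}\prod_{n\le N}w_n^{\theta_n}(1-w_n)^{1-\theta_n}. \tag{2}
$$

Let $\hat H=(\hat Q,\hat\pi,\hat f_0,\hat f_1)$ be an estimator, which may use all of $X$. Define $\hat w_n$ and $\hat\ell_i$ by putting $\hat H$ in place of $H$.

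For this to make sense, $\hat Q$ and $\hat\pi$ are taken to be stochastic and the $\hat f_j$ nonnegative. Passing to positive parts does not increase the error of $\hat f_j$. Where the formula for $\hat w_n$ or $\hat\ell_i$ reads $0/0$, any value in $[0,1]$ may be used.

**Definition 1.** Fix $t\in(0,1)$, and let $\hat\ell_{(1)}\le\dots\le\hat\ell_{(N)}$ be the ordered estimated $\ell$-values. Set

$$
\hat K=\max\Big\{0\le k\le N:\ \sum_{i\le k}\hat\ell_{(i)}\le tk\Big\}.
$$

The procedure $\hat\varphi$ rejects $\hat K$ hypotheses with the smallest $\hat\ell_i$, ties being broken arbitrarily.

This is the procedure of ACG. We use the following assumptions.

**Assumption A.** For every $c>0$, $\Pi_H\big(f_1(X_1)>cf_0(X_1)\big)>0$.

**Assumption B.** All entries of $Q$ are at least some $\delta>0$, and $\pi$ is invariant for $Q$. In particular $\pi_0,\pi_1\ge\delta$.

**Assumption C.** For some $\varepsilon_N\to0$, the event

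$$
\mathcal E_N=\Big\{\max\big(\|\hat Q-Q\|_F,\ \|\hat\pi-\pi\|,\ \|\hat f_0-f_0\|_\infty,\ \|\hat f_1-f_1\|_\infty\big)\le\varepsilon_N\Big\}
$$

has probability tending to $1$. The norms are the Frobenius, Euclidean and supremum norms.

### 2.2 Theoretical Guarantees

**Theorem 2.** *Under Assumptions A, B and C,*

$$
\mathrm{FDR}_H(\hat\varphi)\to\min(t,\pi_0).
$$

Optimal power holds with no further condition.

**Theorem 3.** *Under Assumptions A, B and C,*

$$
\begin{aligned}
\mathrm{mTDR}_H(\hat\varphi)&=\sup\{\mathrm{mTDR}_H(\psi):\mathrm{mFDR}_H(\psi)\le\mathrm{mFDR}_H(\hat\varphi)\}+o(1)\\
&=\sup\{\mathrm{mTDR}_H(\psi):\mathrm{mFDR}_H(\psi)\le t\}+o(1).
\end{aligned}
$$

*The competing procedures $\psi$ may depend on $H$.*

## 3. Supremum Norm Estimation of Emission Densities

In this section the chain has a known number $J\ge2$ of states, labelled $1,\dots,J$, and the observations are real.

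**Theorem 4.** *Suppose that the chain is stationary, irreducible and aperiodic, that $Q$ is invertible, and that $f_1,\dots,f_J$ are linearly independent. Assume one of the following:*

1. *$\mu$ is counting measure on $\mathbb Z$, and $r_N=N^{-1/2}$;*
2. *$\mu$ is Lebesgue measure, each $f_j$ lies in the Hölder space $C^s(\mathbb R)$ for a known $s>0$, and $r_N=(N/\log N)^{-s/(2s+1)}$.*

*Then there are estimators such that, with the minimum taken over permutations,*

$$
E_H\min_\tau\max_j\|\hat f_j-f_{\tau(j)}\|_\infty=O(r_N).
$$

Together with Markov's inequality, this gives the two upper bounds in Section 3 of ACG. The construction also estimates $\pi$ and $Q$ consistently, with the same permutation. So if $J=2$ and the null state is known to be the more frequent one, ordering the states by $\hat\pi$ yields Assumption C.

## 4. Discussion

### 4.1 Comparison of the Assumptions

ACG take $\mu$ to be Lebesgue or counting measure. They assume that $f_1/f_0\to\infty$ at some point, possibly infinite, approached from one side, with $0/0=0$. At an integer point in the discrete case this means $f_0=0<f_1$. Each set $\{f_1>cf_0\}$ then has positive $\mu$-measure, and $f_1>0$ on it, so Assumption A holds.

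They also assume B and C, and in addition that

- $Q$ has full rank;
- $E_H|X_1|^\nu<\infty$ for some $\nu>0$;
- $\varepsilon_N(\log N)^u\to0$ for some $u>1+1/\nu$;
- for the power theorem, $(f_1/f_0)(X_1)$ has a continuous, strictly increasing distribution function.

Theorems 2 and 3 therefore contain their two testing theorems.

We do not revisit their minimax lower bound or their second rule for labelling the states. Theorem 4 is an existence statement for each fixed $H$. Unlike their spectral algorithm, it involves a nonconvex minimisation.

### 4.2 Uniformity in the Parameters

The proof of Theorem 2 is quantitative. Let $p$ be the probability in Assumption A for $c=2/(t\delta^2)$. For $\varepsilon_N\le\delta/2$ we obtain

$$
|\mathrm{FDR}_H(\hat\varphi)-\min(t,\pi_0)|\le C\Big(N^{-1/2}+\Pi_H(\mathcal E_N^c)+\varepsilon_N+\int\min(f_\pi,\varepsilon_N)\,d\mu\Big),
$$

where $C$ depends only on $t$, $\delta$ and a lower bound for $p$. The derivation is given at the end of Section 5.1.

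Under the moment condition of ACG, splitting the integral at $|x|=\varepsilon_N^{-1/(1+\nu)}$ shows that it is $O(\varepsilon_N^{\nu/(1+\nu)})$. This recovers the uniformity over parameter classes that they discuss.

## 5. Proofs

### 5.1 Proofs: FDR Control

The following lemma is deterministic.

**Lemma 5.** *Let $\ell_i$ and $\hat\ell_i$ be computed through (2) from $(\pi,Q,w)$ and $(\hat\pi,\hat Q,\hat w)$, for arbitrary $w,\hat w\in[0,1]^N$. If all entries of $\pi$ and $Q$ are at least $\eta>0$, then*

$$
\ell_i\le\frac{1-w_i}{1-w_i+\eta^2w_i}. \tag{3}
$$

*If the same holds for $\hat\pi$ and $\hat Q$, then for a constant $C$ depending only on $\eta$,*

$$
\sum_{i\le N}|\hat\ell_i-\ell_i|\le C\Big(1+N\|\hat Q-Q\|_F+\sum_{n\le N}|\hat w_n-w_n|\Big). \tag{4}
$$

*Proof.* Sum (2) over the states on either side of $n$. The total weight of $\{\theta_n=j\}$ is $\alpha_n(j)\,w_n^j(1-w_n)^{1-j}\beta_n(j)$, where $\alpha_1=\pi$, $\beta_N=(1,1)$ and

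$$
\begin{aligned}
\alpha_{n+1}(j)&=Q_{0j}(1-w_n)\alpha_n(0)+Q_{1j}w_n\alpha_n(1),\\
\beta_{n-1}(j)&=Q_{j0}(1-w_n)\beta_n(0)+Q_{j1}w_n\beta_n(1).
\end{aligned}
$$

In terms of $a_n=\log(\alpha_n(1)/\alpha_n(0))$ and $b_n=\log(\beta_n(1)/\beta_n(0))$, this says

$$
\ell_n=\frac{1-w_n}{1-w_n+w_ne^{a_n+b_n}},\qquad a_{n+1}=F(a_n,w_n,Q),\qquad b_{n-1}=F(b_n,w_n,Q^\top), \tag{5}
$$

where

$$
F(z,w,A)=\log\frac{A_{01}(1-w)+A_{11}we^z}{A_{00}(1-w)+A_{10}we^z}.
$$

If the entries of $A$ lie in $[\eta,1]$, then $|F|\le B:=\log(1/\eta)$. Hence $|a_n|,|b_n|\le B$ for all $n$, which gives (3).

The function $F$ is smooth on the compact convex set $[-B,B]\times[0,1]\times[\eta,1]^{2\times2}$, and

$$
\partial_zF=\frac{A_{11}we^z}{A_{01}(1-w)+A_{11}we^z}-\frac{A_{10}we^z}{A_{00}(1-w)+A_{10}we^z}.
$$

The two fractions lie in $(0,1)$ when $0<w<1$, and they are equal when $w\in\{0,1\}$. So $|\partial_zF|<1$ everywhere on this set. By compactness $|\partial_zF|\le\rho<1$ there, and the other partial derivatives are bounded, with bounds depending only on $\eta$.

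Write $d_n=|\hat w_n-w_n|+\|\hat Q-Q\|_F$. The mean value theorem gives

$$
|\hat a_{n+1}-a_{n+1}|\le\rho|\hat a_n-a_n|+C'd_n.
$$

Summing over $n$ and using $|\hat a_1-a_1|\le2B$, we get

$$
(1-\rho)\sum_n|\hat a_n-a_n|\le2B+C'\sum_nd_n.
$$

The same bound holds for $b$, by running the recursion backwards. Finally, the formula for $\ell_n$ in (5) is smooth, hence Lipschitz, in $(a_n+b_n,w_n)\in[-2B,2B]\times[0,1]$. This proves (4). ∎

We also use the law of large numbers in its simplest form. If $g$ takes values in $[0,1]$, the variables $g(\theta_i,X_i)$ have covariance at lag $k\ge1$ equal to $\operatorname{Var}(E_H[g(\theta_1,X_1)\mid\theta_1])\,(1-Q_{01}-Q_{10})^k$. Since $|1-Q_{01}-Q_{10}|\le1-2\delta$,

$$
\operatorname{Var}\Big(\frac1N\sum_ig(\theta_i,X_i)\Big)\le\frac1{4\delta N}. \tag{6}
$$

**Proof of Theorem 2.** Write

$$
\Delta=\frac1N\sum_i|\hat\ell_i-\ell_i|,\qquad \hat R=R(\hat\varphi)=\frac{\hat K}N,\qquad \hat V=\frac1N\sum_{i\le\hat K}\hat\ell_{(i)},
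$$

so that $|\hat V-V(\hat\varphi)|\le\Delta$.

*Step 1: the $\ell$-values are accurate on average.* At the point $X_n$ we have $(1-\hat w_n)\hat f_1=\hat w_n\hat f_0$, even if both estimates vanish. Therefore, at that point,

$$
(f_0+f_1)(\hat w_n-w_n)=(1-\hat w_n)(\hat f_1-f_1)-\hat w_n(\hat f_0-f_0).
$$

On $\mathcal E_N$ it follows that $|\hat w_n-w_n|\le\min\{1,\varepsilon_N/f_\pi(X_n)\}$. This bound no longer involves the estimator, and its expectation is $\int\min(f_\pi,\varepsilon_N)\,d\mu$.

Once $\varepsilon_N\le\delta/2$, Lemma 5 applies on $\mathcal E_N$ with $\eta=\delta/2$. Since $\Delta\le1$ always,

$$
E_H\Delta\le\Pi_H(\mathcal E_N^c)+C\Big(\frac1N+\varepsilon_N+\int\min(f_\pi,\varepsilon_N)\,d\mu\Big)\to0, \tag{7}
$$

by dominated convergence.

*Step 2: a positive fraction is rejected.* Let $M$ be the fraction of indices $i$ with $f_1(X_i)>2f_0(X_i)/(t\delta^2)$. By (6) and Assumption A, $M$ converges in probability to its mean $p>0$. By (3) with $\eta=\delta$, each of these indices has $\ell_i\le t/2$. Every index with $\hat\ell_i<t$ is rejected, so

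$$
\hat R\ \ge\ U:=\frac1N\sum_i(t-\hat\ell_i)_+\ \ge\ \frac{tM}2-\Delta. \tag{8}
$$

Thus $\hat R\ge U\ge tp/4$ with probability tending to $1$.

*Step 3: the level.* If $\hat K=N$, then $\hat V/\hat R=N^{-1}\sum_i\hat\ell_i\le t$. If $\hat K<N$, the inequality in Definition 1 holds at $k=\hat K$ and fails at $k=N$ and at $k=\hat K+1$. Hence $N^{-1}\sum_i\hat\ell_i>t$ and

$$
0\le t\hat R-\hat V\le1/N. \tag{9}
$$

In both cases, provided $\hat R>0$, the ratio $\hat V/\hat R$ is within $1/(N\hat R)$ of $\min(t,N^{-1}\sum_i\hat\ell_i)$. Replacing $\hat\ell_i$ by $\ell_i$ and writing $\bar\ell=N^{-1}\sum_i\ell_i$, we obtain

$$
\Big|\frac{V(\hat\varphi)}{R(\hat\varphi)}-\min(t,\bar\ell)\Big|\le\frac{\Delta+1/N}{\hat R}+\Delta. \tag{10}
$$

The right side tends to $0$ in probability, by Steps 1 and 2. Moreover $\bar\ell=E_H[N^{-1}\sum_i(1-\theta_i)\mid X]$, so (6) and Jensen's inequality give $E_H(\bar\ell-\pi_0)^2\le1/(4\delta N)$.

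Thus $V(\hat\varphi)/R(\hat\varphi)\to\min(t,\pi_0)$ in probability. This ratio lies in $[0,1]$, and its expectation is the FDR by (1). ∎

For the bound in Section 4.2, apply Chebyshev's inequality to $M$ and Markov's inequality to $\Delta$ in (8). This gives $\Pi_H(U<tp/4)\le C(N^{-1}+E_H\Delta)$. Then take expectations in (10) on the event $\{U\ge tp/4\}$, and use (7) and the bound on $\bar\ell-\pi_0$.

### 5.2 Proofs: TDR Optimality

**Lemma 6.** *Under Assumption B there is a deterministic function $G$ such that*

$$
E_H\sup_{\lambda\in[0,1]}\Big|\frac1N\sum_i(\lambda-\ell_i)_+-G(\lambda)\Big|\to0.
$$

*Proof.* Extend $(\theta_n,X_n)$ to a stationary Markov chain indexed by $\mathbb Z$. It is ergodic because $Q$ is positive. Put $\ell_i^\infty=\Pi_H(\theta_i=0\mid X_n,\,n\in\mathbb Z)$.

The variable $\ell_i$ is the best $L^2$ approximation of $\ell_i^\infty$ by a function of $X_1,\dots,X_N$. So, by stationarity, for $k<i\le N-k$,

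$$
\|\ell_i-\ell_i^\infty\|_{L^2}\le\|\Pi_H(\theta_0=0\mid X_{-k},\dots,X_k)-\ell_0^\infty\|_{L^2}.
$$

The right side tends to $0$ as $k\to\infty$, by martingale convergence. Hence $N^{-1}\sum_iE_H|\ell_i-\ell_i^\infty|\to0$.

The ergodic theorem for $(\ell_i^\infty)$ now gives convergence in $L^1$ for each fixed $\lambda$, with $G(\lambda)=E_H(\lambda-\ell_0^\infty)_+$. All these functions of $\lambda$ are $1$-Lipschitz, so a finite grid gives uniformity. ∎

**Proof of Theorem 3.** We first show that, for any sequence of procedures $\psi$,

$$
\mathrm{mFDR}_H(\psi)\le t+o(1)\quad\Longrightarrow\quad\mathrm{mTDR}_H(\psi)\le\mathrm{mTDR}_H(\hat\varphi)+o(1). \tag{11}
$$

Put $r=E_HR(\psi)$ and $v=E_HV(\psi)$, so that $v\le tr+o(1)$. Since $(\lambda-\ell_i)\psi_i\le(\lambda-\ell_i)_+$, Lemma 6 gives

$$
\lambda r-v\le G(\lambda)+o(1)\quad\text{uniformly in }\lambda\in[0,1].
$$

This inequality is deterministic, so we may evaluate it at a random $\lambda$. Take $\hat\lambda=\hat\ell_{(\hat K+1)}$ if $\hat K<N$, and $\hat\lambda=1$ otherwise. By Lemma 6 and (7),

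$$
\hat\lambda\hat R-\hat V=\frac1N\sum_i(\hat\lambda-\hat\ell_i)_+=G(\hat\lambda)+o_p(1).
$$

Subtracting,

$$
\hat\lambda(r-\hat R)-(v-\hat V)\le o_p(1). \tag{12}
$$

We claim that $r-\hat R\le o_p(1)$. On $\{\hat K=N\}$ this is clear, as $\hat R=1$. On $\{\hat K<N\}$, (9) gives $v-\hat V\le t(r-\hat R)+o(1)$, so (12) yields

$$
(\hat\lambda-t)(r-\hat R)\le o_p(1).
$$

On the same event the sum $\sum_{i\le\hat K+1}(\hat\ell_{(i)}-t)$ is positive. Its negative terms add up to $-NU$, and each term is at most $\hat\lambda-t$. Thus $\hat\lambda-t\ge U$, and the claim follows from (8).

The claim and (12) give

$$
(r-v)-(\hat R-\hat V)=(1-\hat\lambda)(r-\hat R)+\big[\hat\lambda(r-\hat R)-(v-\hat V)\big]\le o_p(1).
$$

The left side is bounded, so we may take expectations. With (1) and (7), this proves (11).

Next, $V(\hat\varphi)\le t\hat R+\Delta$, and $\liminf E_H\hat R>0$ by (8). Hence $\mathrm{mFDR}_H(\hat\varphi)\le t+o(1)$. Applying (11) to near-maximisers shows that both suprema in the theorem are at most $\mathrm{mTDR}_H(\hat\varphi)+o(1)$.

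The first supremum is at least $\mathrm{mTDR}_H(\hat\varphi)$, since $\hat\varphi$ is among the competitors. For the second, let $\varphi^\circ$ be the procedure of Definition 1 with $\hat H=H$. It satisfies $V(\varphi^\circ)\le tR(\varphi^\circ)$, so its mFDR is at most $t$. The choice $\hat H=H$ satisfies Assumption C, so (11) holds with $\varphi^\circ$ in place of $\hat\varphi$. Taking $\psi=\hat\varphi$ there gives $\mathrm{mTDR}_H(\hat\varphi)\le\mathrm{mTDR}_H(\varphi^\circ)+o(1)$, as required. ∎

### 5.3 Proofs: Supremum Norm Estimation

We use two classical facts, neither of which concerns HMMs.

*(a)* (Kruskal, 1977.) If each of the families $(a_j)$, $(o_j)$, $(c_j)$, $j\le J$, is linearly independent, then the decomposition $\sum_ja_j\otimes o_j\otimes c_j$ into $J$ rank-one terms is unique up to the order of the terms.

*(b)* (Giné and Nickl, 2016, Section 5.1.) Let $K$ be a compactly supported Lipschitz kernel of order $\lfloor s\rfloor$, let $b=(\log N/N)^{1/(2s+1)}$, and put $K_b=b^{-1}K(\cdot/b)$. If $Y_1,\dots,Y_m$ are i.i.d. with density $f\in C^s(\mathbb R)$ and $m=\lfloor N/2\rfloor$, then

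$$
\|K_b*f-f\|_\infty+E\Big\|\frac1m\sum_{n\le m}\big(K_b(\cdot-Y_n)-K_b*f\big)\Big\|_\infty=O(r_N).
$$

In the discrete case we take $K_b=\mathbf 1_{\{0\}}$. Then (b) holds because the bias vanishes and the expected squared $\ell^2(\mathbb Z)$ norm of the average is at most $1/m$. In both cases, Jensen's inequality shows that the bound persists when the sum is restricted to a fixed subset of the indices.

**Proof of Theorem 4.** The chain mixes geometrically. So all empirical averages below, of fixed bounded functions of at most three consecutive pairs $(\theta_n,X_n)$, have variance $O(1/N)$. We write $\sigma_J$ for the $J$th singular value.

*Step 1: discretisation.* Partition $\mathbb R$ into half-open intervals by cutting at the multiples of $2^{-L}$ in $[-L,L]$. Let $h_L$ be the vector of cell indicators, and let $O_L$ have columns $\int h_Lf_j\,d\mu$. The null spaces of the $O_L$ decrease with $L$, and they have trivial intersection by linear independence. So there is a least $L^*$ for which $O_{L^*}$ has rank $J$.

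The matrix $E_H[h_L(X_1)h_L(X_2)^\top]=O_L\operatorname{diag}(\pi)QO_L^\top$ also first has rank $J$ at $L^*$. Let $\hat L$ be the least $L\le N$ for which its empirical version has $\sigma_J>1/\log N$, with $\hat L=N$ if there is none. Weyl's and Chebyshev's inequalities, applied to the finitely many $L\le L^*$, give $\Pi_H(\hat L\ne L^*)=O(\log^2N/N)$.

The estimator uses $h=h_{\hat L}$. In Steps 2 and 3 we analyse the fixed choice $h=h_{L^*}$, and write $O=O_{L^*}$.

*Step 2: the finite-dimensional parameter.* Define

$$
a_j=E_H[h(X_1)\mathbf 1\{\theta_2=j\}],\qquad o_j=E_H[h(X_2)\mid\theta_2=j],\qquad c_j=E_H[h(X_3)\mid\theta_2=j].
$$

These are the columns of the rank-$J$ matrices $A=O\operatorname{diag}(\pi)Q$, $O$ and $W=OQ^\top$. With $\vartheta=(A,O,W)$, conditioning on $\theta_2$ gives

$$
T:=E_H[h(X_1)\otimes h(X_2)\otimes h(X_3)]=\sum_ja_j\otimes o_j\otimes c_j=:\Phi(\vartheta).
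$$

Let $\Theta$ be the compact set of triples of matrices of this size, with entries in $[0,1]$, in which the columns of the last two matrices sum to one. By (a) and this normalisation, the only points of $\Theta$ mapped to $T$ are the column permutations $\vartheta_\tau$.

The differential of $\Phi$ at $\vartheta$ is injective on directions that preserve the normalisation. Indeed, suppose

$$
\sum_j\big(\dot a_j\otimes o_j\otimes c_j+a_j\otimes\dot o_j\otimes c_j+a_j\otimes o_j\otimes\dot c_j\big)=0.
$$

Contracting two factors with the $k$th dual vectors shows that $\dot o_k$ is a multiple of $o_k$ and $\dot c_k$ is a multiple of $c_k$. Their entries sum to zero, so both vanish, and then so does $\dot a_k$.

Taylor's formula near each $\vartheta_\tau$, and compactness elsewhere, now give

$$
\min_\tau\|\vartheta'-\vartheta_\tau\|\le C\|\Phi(\vartheta')-T\|\qquad(\vartheta'\in\Theta).
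$$

Let $\hat T$ be the empirical version of $T$, and let $\hat\vartheta=(\hat A,\hat O,\hat W)$ be a measurable minimiser of $\|\Phi(\cdot)-\hat T\|$ over $\Theta$. Then $\|\Phi(\hat\vartheta)-T\|\le2\|\hat T-T\|$. So $E_H\|\hat\vartheta-\vartheta_\tau\|^2=O(1/N)$ for a data-dependent permutation $\tau$.

Since $\pi_j$ is the sum of the entries of $a_j$, and $Q^\top=O^+W$ with $O^+$ the pseudo-inverse, substitution and projection onto stochastic vectors and matrices also estimate $\pi$ and $Q$ consistently.

*Step 3: a kernel estimator.* Put $f=(f_1,\dots,f_J)^\top$, $g=Af$ and

$$
\hat g(x)=\frac1m\sum_{n\le m}h(X_{2n-1})K_b(x-X_{2n}),\qquad \tilde a_j=\frac1m\sum_{n\le m}h(X_{2n-1})\mathbf 1\{\theta_{2n}=j\}.
$$

Given $\theta$ and the odd-indexed observations, the $X_{2n}$ are independent with densities $f_{\theta_{2n}}$. Group the indices $n$ by the state $\theta_{2n}$ and the cell containing $X_{2n-1}$, and apply (b) to each group. This gives $E_H\|\hat g-\sum_j\tilde a_jf_j\|_\infty=O(r_N)$. Since $E_H\|\tilde a_j-a_j\|=O(N^{-1/2})$ and the $f_j$ are bounded, $E_H\|\hat g-g\|_\infty=O(r_N)$.

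*Step 4: inversion.* Let $\hat f$ be $\hat A^+\hat g$ with its coordinates clipped to $[0,\log N]$. Outside an event of probability $O(\log^2N/N)$, we have $\hat L=L^*$ and $\|\hat A-A_\tau\|\le\sigma_J(A)/2$. Then $\|\hat A^+\|\le2/\sigma_J(A)$ and

$$
\hat A^+\hat g-f_\tau=\hat A^+\big(\hat g-g+(A_\tau-\hat A)f_\tau\big).
$$

For large $N$, clipping does not increase the error, so by Steps 2 and 3 this case contributes $O(r_N)$ to the risk. The exceptional event contributes $O(\log^3N/N)=o(r_N)$. ∎

## References

K. Abraham, I. Castillo and E. Gassiat (2022). Multiple testing in nonparametric hidden Markov models: an empirical Bayes approach. *J. Mach. Learn. Res.* 23(94), 1–57. Our comparisons refer to the January 2021 version, arXiv:2101.03838.

K. Abraham, E. Gassiat and Z. Naulet (2023). Frontiers to the learning of nonparametric hidden Markov models. arXiv:2306.16293.

E. S. Allman, C. Matias and J. A. Rhodes (2009). Identifiability of parameters in latent structure models with many observed variables. *Ann. Statist.* 37, 3099–3132.

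R. Atar and O. Zeitouni (1997). Exponential stability for nonlinear filtering. *Ann. Inst. H. Poincaré Probab. Statist.* 33, 697–725.

L. E. Baum, T. Petrie, G. Soules and N. Weiss (1970). A maximization technique occurring in the statistical analysis of probabilistic functions of Markov chains. *Ann. Math. Statist.* 41, 164–171.

G. Birkhoff (1957). Extensions of Jentzsch's theorem. *Trans. Amer. Math. Soc.* 85, 219–227.

S. Bonhomme, K. Jochmans and J.-M. Robin (2016). Non-parametric estimation of finite mixtures from repeated measurements. *J. R. Stat. Soc. B* 78, 211–229.

O. Cappé, E. Moulines and T. Rydén (2005). *Inference in Hidden Markov Models.* Springer.

Z. Chi (2011). Effects of statistical dependence on multiple testing under a hidden Markov model. *Ann. Statist.* 39, 439–473.

Y. De Castro, E. Gassiat and S. Le Corff (2017). Consistent estimation of the filtering and marginal smoothing distributions in nonparametric hidden Markov models. *IEEE Trans. Inform. Theory* 63, 4758–4777.

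E. Gassiat, A. Cleynen and S. Robin (2016). Inference in finite state space non parametric hidden Markov models and applications. *Stat. Comput.* 26, 61–71.

E. Giné and R. Nickl (2016). *Mathematical Foundations of Infinite-Dimensional Statistical Models.* Cambridge University Press.

J. B. Kruskal (1977). Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics. *Linear Algebra Appl.* 18, 95–138.

F. Le Gland and L. Mevel (2000). Exponential forgetting and geometric ergodicity in hidden Markov models. *Math. Control Signals Systems* 13, 63–93.

F. Le Gland and N. Oudjane (2004). Stability and uniform approximation of nonlinear filters using the Hilbert metric and application to particle filters. *Ann. Appl. Probab.* 14, 144–187.

W. Sun and T. T. Cai (2009). Large-scale multiple testing under dependence. *J. R. Stat. Soc. B* 71, 393–424.
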